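\documentclass{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Eis}{Eis}
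\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Th}{Th}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exceptional zeros of arbitrary order for $p$-adic Asai $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a cohomological cuspidal representation of $\GL_2$ over a CM field, of any weight, which is nearly ordinary at $p$ and not conjugate self-dual. Its $p$-adic Asai $L$-function can have many exceptional zeros at the same point, even when $\pi$ is unramified at $p$. We prove that it vanishes at least to the order predicted by Greenberg's conjecture, with no restriction on the number or the type of the exceptional primes. When these primes are non-split and of Steinberg type we also compute the coefficient in that order. It is the product of automorphic $\cL$-invariants, explicit local factors and a non-zero critical value.
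\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A $p$-adic $L$-function interpolates critical values of a complex $L$-function multiplied by modified Euler factors at $p$. When one of these factors vanishes, the $p$-adic $L$-function acquires an \emph{exceptional zero}, and the complex value is no longer visible in the interpolation formula. The basic example is an elliptic curve $E/\Q$ with split multiplicative reduction at $p$ and Tate period $q_E$. Mazur, Tate and Teitelbaum \cite{MTT} conjectured, and Greenberg and Stevens \cite{GS} proved, that the lost value reappears in the derivative:
\[
L_p'(E,1)=\frac{\log_p q_E}{\ord_p q_E}\cdot\frac{L(E,1)}{\Omega_E}.
\]

Greenberg \cite{Gr} extended this prediction to ordinary motives. Suppose that the modified Euler factors vanish to total order $e$. His conjecture asserts, first, that the $p$-adic $L$-function vanishes to order at least $e$ and, second, that its $e$-th Taylor coefficient is an $\cL$-invariant times the complex value. For $e\geq2$ the first assertion is already a problem, since interpolation accounts for only one zero. Spie\ss\ \cite{Sp1} proved it for Hilbert modular forms of parallel weight two, and he expressed the $e$-th coefficient through \emph{automorphic} $\cL$-invariants. For Deligne--Ribet $L$-functions there are cohomological proofs by Charollois--Dasgupta \cite{CD} and Spie\ss\ \cite{Sp2}, refined in \cite{DS}. Anticyclotomic versions are in \cite{BG,HM}. For $L$-functions of degree three, first derivatives were computed by Rosso \cite{Ro} for the symmetric square and by Barrera Salazar, Graham and Williams \cite{BGW} for $\GL_3/\Q$.

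Now let $F$ be a totally real field, $K/F$ a CM extension with conjugation $c$, and $\pi$ a unitary cohomological cuspidal representation of $\GL_2(\A_K)$. The \emph{Asai $L$-function} $L(s,\As\pi)$ is the Euler product of degree four attached to the tensor induction from $K$ to $F$ of the Galois representation of $\pi$. In the unitary normalization it is critical at $s=0$. Building on work of Ghate \cite{Gh}, Loeffler and Williams \cite{LW} constructed a $p$-adic Asai $L$-function for $F=\Q$ (see also \cite{BGV,Deo}), and Namikawa \cite{Na} treated general CM fields. We write $L_p(s,\As\pi)$ for the function that interpolates
\[
\prod_{\fp\mid p}\cE_\fp(\chi,0)\cdot\frac{L^{(p)}(0,\As\pi\otimes\chi)}{\Omega_\pi},
\]
where $\chi$ runs over the finite order characters of the cyclotomic $\Z_p$-extension of $F$. Here $L^{(p)}$ omits the factors at $p$ and $\infty$, and $\cE_\fp(\chi,s)$ is the factor of Coates and Perrin-Riou \cite{CPR}, recalled in \eqref{eq:euler}.

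Exceptional zeros of high order are common for this function. If $\pi$ is nearly ordinary, it determines two characters $\theta_1,\theta_2$ of $(K\otimes\Q_p)^\times$ with unit values. We call a prime $\fP\mid p$ of $K$ \emph{exceptional} if $\theta_1\theta_2^c$ is trivial on $K_\fP^\times$. The number of such primes is Greenberg's $e$ (Lemma \ref{lem:count}). Suppose for instance that $\pi$ comes from an elliptic curve over $K$ with good ordinary or multiplicative reduction above $p$. Then every prime of $F$ above $p$ that does not split in $K$ contributes one zero. A split prime contributes two if the unit roots at the two primes above it agree.

In this paper we prove the first assertion of Greenberg's conjecture for these functions, in all weights, and we compute the $e$-th coefficient in the Steinberg case. The argument of \cite{Sp1,DS} uses the fundamental class of a global torus. The Asai period is an integral over $\GL_2/F$, and the torus $(K\otimes\Q_p)^\times$ responsible for the zeros acts only locally, on an open orbit. We show that this local action is enough to lift the fundamental class of $\GL_2$ by $e$ degrees. A second local argument, Proposition \ref{prop:Xi}, turns the resulting logarithms into an extension of the Steinberg representation. No $p$-adic family through $\pi$ is used. The following statement combines Theorems \ref{thm:order} and \ref{thm:lead}.

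\vspace{1em}
\noindent{\bf Theorem.}
\emph{Assume that $\pi$ is nearly ordinary at every prime above $p$ and that $\pi^c\not\simeq\pi^\vee$. Let $e$ be the number of exceptional primes. Then
\[
\ord_{s=0}L_p(s,\As\pi)\geq e.
\]
Assume moreover that each exceptional prime $\fP$ lies over a non-split prime $\fp$ of $F$, and that $\pi_\fP$ is the twist of the Steinberg representation by a character trivial on $F_\fp^\times$. If $S$ is the set of these primes $\fp$, then
\[
\frac{L_p^{(e)}(0,\As\pi)}{e!}=\prod_{\fp\in S}\frac{D_\fp\,\cL_\fp(\pi)}{1-q_\fp^{-1}}\cdot\prod_{\fp\mid p,\ \fp\notin S}\cE_\fp(1,0)\cdot\frac{L^{(p)}(0,\As\pi)}{\Omega_\pi},
\]
where $\cL_\fp(\pi)$ is the automorphic $\cL$-invariant, $q_\fp$ is the norm of $\fp$ and $D_\fp$ is the norm of the different of $F_\fp$.}
\vspace{1em}

Both statements are unconditional, but they do not give all of Greenberg's second assertion. We do not prove that $\cL_\fp(\pi)$ equals its Galois-theoretic counterpart (see Remark \ref{rem:tate}). Nor do we compute the $e$-th coefficient in the presence of other exceptional primes, where the expected $\cL$-invariant is global.

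\section{Setup and notation}

Put $d=[F:\Q]$ and write $K=F(\tau)$ with $\bar\tau=-\tau$. For a place $v$ of $F$ let $K_v=K\otimes_FF_v$, and let $\Nm$ be the norm to $F_v$ from $K_v$ or from one of its factors. For finite $v$ we write $\fo_v$, $\varpi_v$ and $q_v$ for the integers of $F_v$, a uniformizer and the size of the residue field. The integers of $K_\fP$ are $\cO_\fP$. Subscripts $p$ and $\infty$ denote products over the places above $p$ and $\infty$, and superscripts denote their omission.

We fix an isomorphism $\C\simeq\overline\Q_p$ and a finite extension $L/\Q_p$, which we enlarge when necessary. We write $C_c(\cdot)$ for compactly supported continuous $L$-valued functions and $\cS(\cdot)$ for the locally constant ones.

Let $H=\GL_2/F$ and $G=\mathrm{Res}_{K/F}\GL_2$. Let $N\subset H$ be the upper unipotent subgroup and $H(F)_+$ the group of elements with totally positive determinant. The group $H$ acts on the right on $V=F^2$, and we put $\ee=(0,1)$. Haar measures give volume one to $\fo_v$ and $H(\fo_v)$. Let $\psi$ be the standard character of $\A_F/F$. Whittaker models for $G$ are taken with respect to $a+\tau b\mapsto\psi(b)$.

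For characters $\theta_1,\theta_2$ of $K_v^\times$, let $I(\theta_1,\theta_2)$ be the space of continuous functions on the unimodular vectors $z\in K_v^2$ such that
\[
f(tz)=(\theta_2/\theta_1)(t)f(z),\qquad\text{with the action }(gf)(z)=\theta_1(\det g)f(zg).
\]
We write $I^\sm$ for its smooth vectors, and we use the same notation over a single factor $K_\fP$.

\begin{hypothesis}\label{hyp}
The representation $\pi$ of $\GL_2(\A_K)$ is unitary, cuspidal and regular algebraic. It is nearly ordinary at all primes above $p$, and $\pi^c\not\simeq\pi^\vee$.
\end{hypothesis}

We make the first two conditions explicit. There are algebraic characters $\kappa_1,\kappa_2$ of $K^\times$ with $\kappa_1\kappa_2^c=1$ and $\kappa_2|_{F^\times}=\prod_{v\mid\infty}v^{k_v}$, $k_v\geq0$, such that
\[
\pi_v\simeq I^\sm(\kappa_1,\kappa_2)/\VV_v\qquad(v\mid\infty),
\]
where $\VV_v$ is the space of polynomials of bidegree $(k_v,k_v)$ in $(z,\bar z)$; see \cite[\S6]{JL}. Through $\C\simeq\overline\Q_p$ we also view $\kappa_i$ as a character of $K_p^\times$ and $\VV=\bigotimes_v\VV_v$ as a representation of $G_p$. Near ordinarity means that $\pi_\fP$ is the generic quotient of $I^\sm(\theta_1^\circ,\theta_2^\circ)$, for smooth characters such that $\theta_i=\theta_i^\circ\kappa_i$ has values in $p$-adic units. This smooth induction is irreducible unless $\theta_1=\theta_2$ on $K_\fP^\times$, in which case $\pi_\fP$ is special.

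Let $\Pi_\fP$ be $I(\theta_1,\theta_2)$, divided by the constants in the special case. Let $\Pi_\fp$ and $\Pi$ be the completed tensor products over $\fP\mid\fp$ and $\fP\mid p$. Multiplication of functions embeds $\Pi^\alg=\pi_p\otimes\VV$ in $\Pi$. Finally we set
\[
\nu=\theta_1\theta_2^c=\theta_1^\circ\theta_2^{\circ c},\qquad \Sigma=\{\fP\mid p:\ \nu|_{K_\fP^\times}=1\},\qquad e=\#\Sigma .
\]

For a finite place $v$, a vector $\varphi\in\pi_v$ with Whittaker function $\mathcal W_\varphi$, and $\Phi\in\cS(V_v)$, the local Asai integral is
\[
Z_v(\varphi\otimes\Phi,\chi,s)=\int_{N(F_v)\backslash H(F_v)}\mathcal W_\varphi(h)\,\Phi(\ee h)\,\chi(\det h)|\det h|^s\,dh .
\]
We use the following facts from \cite{Fl1,Ma}. The quotients $Z_v/L(s,\As\pi_v\otimes\chi)$ are Laurent polynomials in $q_v^{-s}$ with no common zero. They equal $1$ for the unramified data at almost all $v$. For unramified $\chi$ they have the form $\cP_v(\chi(\varpi_v)q_v^{-s})$, with $\cP_v$ independent of $\chi$.

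\begin{lemma}\label{lem:tame}
There are pure tensors $\varphi^p\in\pi^{p\infty}$ and $\Phi_0^p\in\cS(V(\A_F^{p\infty}))$, the latter $\Z$-valued, such that $\cP_v(1)\neq0$ for all $v\nmid p\infty$ and $\Phi_{0,v_0}(0)=0$ for some $v_0$.
\end{lemma}
\begin{proof}
At each $v$, the map $\varphi\otimes\Phi\mapsto\cP_v(1)$ is a non-zero $H(F_v)$-invariant functional. If it vanishes whenever $\Phi(0)=0$, it induces a non-zero invariant functional on $\pi_v$. This forces $\pi_v^c\simeq\pi_v^\vee$, trivially for split $v$ and by \cite{Fl2} otherwise. By strong multiplicity one this isomorphism fails at some $v_0\nmid p\infty$.
\end{proof}

Choose two distinct rational primes $l,l'\neq p$ above which these data are the unramified ones, with $\cP_v=1$. For $a\in\{l,l'\}$, \emph{smoothing at $a$} means replacing $\one_{\fo_a^2}$ by $\one_{a^{-1}\fo_a^2}-a^{2d}\one_{\fo_a^2}$. Let $\Phi_1^p$ be $\Phi_0^p$ smoothed at $l'$, and let $\Phi^p$ be $\Phi_1^p$ smoothed at $l$. Both vanish at $0$ and have integral zero.

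Let $\cG$ be the Galois group of the cyclotomic $\Z_p$-extension of $F$. We regard functions on $\cG$ as functions on $\A_F^\times/F^\times F_\infty^\times$. Let $\omega$ be the central character of $\pi$. For the data $(\varphi^p,\Phi^p)$, the product of the normalized local integrals at $s=0$ is
\[
\cP(\chi)=\prod_{v\nmid p\infty}\cP_v(\chi(\varpi_v))\prod_{a\in\{l,l'\}}\big((\omega\chi^2)_a(a)^{-1}-a^{2d}\big).
\]
Thus $\cP\in L[\cG]$ and $\cP(1)\neq0$. We fix a small open compact subgroup $U^p\subset G(\A_F^{p\infty})$ fixing $\varphi^p$, such that $U_H^p=U^p\cap H(\A_F^{p\infty})$ is neat and fixes the three Schwartz functions.

\section{Fundamental classes of $\GL_2$}

This section describes an open orbit of $H_p$ and two homology classes with coefficients in functions on it.

\subsection{The open orbit}

For $z=z'+\tau z''\in K_v^2$ and $x\in V_v$ put
\[
A=z'\wedge z''\in F_v,\qquad B=z\wedge x\in K_v,
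\]
where $\wedge$ is the determinant. Replacing $z$ by $tz$ multiplies $A$ by $\Nm t$ and $B$ by $t$. Replacing $(z,x)$ by $(zh,xh)$ multiplies both by $\det h$. In particular $P_0=\kappa_2(A)$ is an $H$-invariant vector of $\VV$. For $\fp\mid p$ let
\[
\fH_\fp=\{[z]\in\PP^1(K_\fp):A\neq0\},\qquad \cU_\fp=\{([z],x)\in\fH_\fp\times V_\fp:B\in K_\fp^\times\},\qquad\cU=\prod_{\fp\mid p}\cU_\fp .
\]
At a point of $\cU_\fp$ we may normalize $z$ by $B=1$, and then $z''=Ax$. The map $([z],x)\mapsto(z'/A,x)$ is an equivariant bijection from $\cU_\fp$ to the set of bases of $V_\fp$. Hence $H_p$ acts simply transitively on $\cU$. A base point identifies $\cS(\cU)$ with $\cS(H_p)$ under left translation, and gives $\cU$ an invariant measure.

For $[z]\in\fH_\fp$ the map $x\mapsto B$ is an isomorphism $V_\fp\simeq K_\fp$. We let $t\in K_\fp^\times$ act on $\fH_\fp\times V_\fp$ by fixing $z$ and multiplying $B$ by $t$. This commutes with $H_\fp$, so $K_p^\times$ acts on $\cS(H_p)$ by right translations.

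\subsection{The class $\eta$}

Let $\widetilde X=H(F_\infty)_+/\mathrm{SO}(2)^d$ and $X=\widetilde X/\R_{>0}$. The space $X$ has dimension $n=3d-1$, and we orient it. Put $\Delta_F=\mathrm{Div}^0\PP^1(F)$ and $\cS^p=\cS(H(\A_F^{p\infty})/U_H^p)$. For an $L[H_p]$-module $M$ define
\[
\sH_j(M)=H_{j-1}\big(H(F)_+,\ \Delta_F\otimes M\otimes\cS^p\big).
\]
The Borel--Serre boundary of $X$ has contractible components indexed by $\PP^1(F)$. Therefore $\sH_j(\cS(H_p/U_p))$ is the Borel--Moore homology of the oriented $n$-manifold
\[
Y(U_p)=H(F)_+\backslash\big(X\times H(\A_F^\infty)\big)/U_H^pU_p,
\]
and shrinking $U_p$ induces the transfer. Passing to the limit, we find that $\sH_j(\cS(\cU))=0$ for $j>n$ and that the fundamental classes define
\[
\eta\in\sH_n(\cS(H_p))=\sH_n(\cS(\cU)).
\]
This class is invariant under right translations.

A smooth vector $m$ of an $H_p$-module $M$ gives a map $o_m:\cS(H_p)\to M$, $f\mapsto\int f(h)hm\,dh$. We put
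\[
\langle m\rangle=o_{m*}\eta\in\sH_n(M).
\]
This is linear in $m$ and natural in $M$. The invariance of $\eta$ gives $\langle hm\rangle=\langle m\rangle$, and also $\langle f\rangle=(\int f)\,\eta$ for $f\in\cS(\cU)$.

\subsection{The class $\eta^\Sigma$}

For $\fP\in\Sigma$ above $\fp$, let $t_\fP\in K_p^\times$ have component $\varpi_\fp$ at $\fP$ and $1$ elsewhere. Number these elements $t_1,\dots,t_e$. They generate a group $\sT\simeq\Z^e$ which is discrete and cocompact in $K_\Sigma^\times=\prod_{\fP\in\Sigma}K_\fP^\times$.

For an $H_p\times\sT$-module $M$ put $M_i=M/(t_1-1,\dots,t_i-1)M$ and $\overline M=M_e$. We call $M$ \emph{regular} if each sequence
\begin{equation}\label{eq:regular}
0\longrightarrow M_{i-1}\xrightarrow{\ t_i-1\ }M_{i-1}\longrightarrow M_i\longrightarrow0
\end{equation}
is exact. The connecting maps then compose to a natural morphism
\[
\partial:\sH_{n+e}(\overline M)\longrightarrow\sH_n(M).
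\]
By the snake lemma, an extension of regular modules is regular, and $M\mapsto\overline M$ is exact on it. The module $\cS(\cU)$ is free over $L[\sT]$, hence regular, and summation over orbits identifies $\overline{\cS(\cU)}$ with $\cS(\cU/\sT)$. The next lemma is the analogue for $\GL_2$ of the relation between fundamental classes of tori in \cite[Lemma 1.4]{BG} and \cite[\S3]{HM}.

\begin{lemma}\label{lem:etaS}
There is a unique $\eta^\Sigma\in\sH_{n+e}(\cS(\cU/\sT))$ with $\partial\eta^\Sigma=\eta$. It belongs to the direct summand $\sH_{n+e}(\cS(\cU/K_\Sigma^\times))$.
\end{lemma}
\begin{proof}
Take $M=\cS(\cU)$. By induction on $i$, the long exact sequences of \eqref{eq:regular} show that $\sH_j(M_i)=0$ for $j>n+i$. They also identify $\sH_{n+i}(M_i)$ with the subspace of $\sH_n(M)$ fixed by $t_1,\dots,t_i$. Since $\eta$ is fixed by $K_\Sigma^\times$, the class $\eta^\Sigma$ exists, is unique and is fixed by $K_\Sigma^\times/\sT$. This compact group acts smoothly on $\cS(\cU/\sT)$. Averaging over it is a projection onto $\cS(\cU/K_\Sigma^\times)$ which fixes $\eta^\Sigma$.
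\end{proof}

\section{Cohomology classes attached to the Asai period}

In this section we construct a cuspidal class of degree $d$ and an Eisenstein class of degree $2d-1$, both with values in bounded functionals. Their product can be evaluated on $\sH_n$.

\subsection{Cuspidal classes}

Let $M$ be a Banach or locally algebraic representation of $G_p$ with central character $\theta_1\theta_2$. Write $M'$ for its continuous dual in the first case and its full dual in the second. Let $\mathcal A(M)$ be the space of maps $G(\A_F^{p\infty})/U^p\to M'$ that transform by $\omega$ under the centre. The group $\PGL_2(K)$ acts by $(\gamma a)(g)=\gamma\,a(\gamma^{-1}g)$. With $\Delta_K=\mathrm{Div}^0\PP^1(K)$, we put
\[
H_c^i(M)=\Ext^{i-1}_{\PGL_2(K)}\big(\Delta_K,\mathcal A(M)\big).
\]
The following is a form of Hida's control theorem; compare \cite[\S4]{Sp1} and \cite{GR}.

\begin{lemma}\label{lem:control}
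Restriction $H_c^i(\Pi)\to H_c^i(\Pi^\alg)$ is an isomorphism. The same holds if a special factor $\Pi_\fP$ is replaced by the character $\theta_1\circ\det$.
\end{lemma}
\begin{proof}
By the five lemma we may assume that each factor is a character or a full induction $I$. For a ball $b\subset\PP^1(K_\fP)$, let $I(b)\subset I$ consist of the functions supported on $b$. Let $T$ cut a function on $b$ into its restrictions to the maximal proper sub-balls. Then
\[
0\longrightarrow\bigoplus_bI(b)\xrightarrow{\ 1-T\ }\bigoplus_bI(b)\longrightarrow I\longrightarrow0
\]
is exact. So is the dual sequence with terms $\prod_bI(b)'$, also for vector-valued functionals, as one sees by solving recursively from a vertex of the tree.

There is a similar resolution of the locally algebraic induction by finite-dimensional spaces $I^\alg(b)\subset I(b)$. For $b=\cO_\fP$ take the functions that agree with a polynomial of the given weight on each coset of $\fP^r$, with $r$ fixed and large, and translate this space to the other balls.

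We compare the tensor products of these resolutions one prime at a time. It suffices to show that $1-T$ is invertible on the cohomology when the factor at $\fP$ is $Q=\bigoplus_bI(b)/I^\alg(b)$. The supremum norm is invariant, because the $\theta_i$ have unit values. By uniform continuity, $T$ is locally nilpotent on the unit ball of $Q$ modulo $p^j$. Hence $1-T$ is invertible on the integral dual, and so on its cohomology. By Shapiro's lemma this is the compactly supported cohomology of finitely many arithmetic groups, which commutes with inverting $p$.
\end{proof}

Let $\mathbb H^j$ be the compactly supported cohomology of the locally symmetric spaces of $\PGL_2/K$, with coefficients given by $\VV^\vee$ and $\omega$, tame level $U^p$ and infinite level at $p$. For a smooth representation $M$ of finite length, a resolution by compact inductions gives a spectral sequence
\begin{equation}\label{eq:ss}
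\Ext^i_{G_p}(M,\mathbb H^j)\Longrightarrow H_c^{i+j}(M\otimes\VV),
\end{equation}
where $\Ext$ is taken among smooth representations with central character $\omega_p$. A subscript $\pi$ will denote the generalized eigenspace of $\pi$ for the unramified Hecke operators. By \cite{Ha}, $\mathbb H^j_\pi$ is a sum of copies of $(\pi^\infty)^{U^p}$, with none for $j<d$ and one for $j=d$. Consequently
\[
H_c^d(\Pi)_\pi\simeq\Hom_{G_p}(\pi_p,\mathbb H^d_\pi)\simeq(\pi^{p\infty})^{U^p}.
\]
We let $\phi\in H_c^d(\Pi)_\pi$ correspond to $\varphi^p$. Its value at $\varphi_p\in\pi_p$ is the class of the rapidly decreasing $\VV^\vee$-valued $d$-form $\alpha_\varphi$ attached to $\varphi=\varphi_p\otimes\varphi^p$, which is described in \S\ref{sec:arch}.

\subsection{Eisenstein classes}

Give the bundle $V_\infty\times\widetilde X\to\widetilde X$ the metric $\|xh\|$ at the point $h$. Fix a smooth function $\varrho$ on $\R_{\geq0}$ that equals $-1$ near $0$ and vanishes near $\infty$. At a real place let $\beta$ be the global angular form for the invariant connection of $\GL_2(\R)_+\to\GL_2(\R)_+/\mathrm{SO}(2)$. Then $d(\varrho(\|xh\|)\beta)$ is an invariant Thom form. Let $\Th$ be the product of these forms over the real places. For $\Phi=\Phi_p\otimes\Phi^p$ define
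\[
\Theta_\Phi(h^\infty)=\sum_{x\in V}\Phi(xh^\infty)\,x^*\!\Th ,
\]
a closed $H(F)_+$-invariant $2d$-form on $\widetilde X\times H(\A_F^\infty)$. It has moderate growth. It decreases rapidly at both ends of $\R_{>0}$, at infinity because $\Phi(0)=0$ and at zero by Poisson summation, because $\int\Phi=0$. Integration over $\R_{>0}$ gives a closed $(2d-1)$-form $E_\Phi$ on $Y(U_p)$ for small $U_p$.

The integrality of such classes is known; see \cite{BKL,BCG}, and \cite{GaS} for adelic versions. We prove the statement we need through the interpretation as linking numbers used in \cite{BCG}. Let $\mathcal D$ be the module of $\Z_p$-valued measures on $V_p$.

\begin{proposition}\label{prop:eis}
There is a class $\Eis\in H^{2d-1}\big(H(F)_+,\mathrm{Maps}(H(\A_F^{p\infty})/U_H^p,\mathcal D)\big)$ whose value at every $\Phi_p\in\cS(V_p)$ is the class of $E_\Phi$.
\end{proposition}
\begin{proof}
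By Shapiro's lemma we may fix $h\in H(\A_F^{p\infty})$ and work with $\Gamma=H(F)_+\cap hU_H^ph^{-1}$. The function $a(x)=\Phi_1^p(xh)$ on $V$ is periodic under a $\Gamma$-stable $\fo_F[1/p]$-lattice $M$, and we take $M_l=\fo_l^2h^{-1}$. The condition at $v_0$ shows that the support $\mathcal X$ of $a$ does not meet $l^{-1}M$.

Let $C_i$ be the free abelian group on those tuples $(y_0,\dots,y_i)$ in $V_\infty$ for which the convex hull of any $2d$ or fewer entries misses $\mathcal X$. Since $\mathcal X$ is countable, a cycle can be coned off from a generic point. So $C_\bullet$ is a $\Gamma$-equivariant free $\Z[M]$-resolution of $\Z$. Let $\mathcal D_c\subset\mathcal D$ be the compactly supported measures, and put $\mathcal C_\bullet=(C_\bullet\otimes\mathcal D_c)_M$. For a lattice $\Lambda_p\subset V_p$ and $\Lambda=M\cap\Lambda_p$, we have
\[
H_i(\mathcal C_\bullet)=H_i(M,\mathcal D_c)=H_i(\Lambda,\Z_p[[\Lambda_p]]).
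\]
This is the Koszul homology of a regular sequence. Hence $\mathcal C_\bullet$ resolves $\Z_p$.

Write $\delta_y$ for a Dirac measure. The chain
\[
\mathfrak z=\sum_{y\in l^{-1}M/M}(y)\otimes\delta_y-l^{2d}\,(0)\otimes\delta_0\in\mathcal C_0
\]
is $\Gamma$-invariant of degree zero. We can therefore choose cochains $b_i\in C^{i-1}(\Gamma,\mathcal C_i)$ such that the boundary of $b_1$ is $\mathfrak z$ and the boundary of $b_{i+1}$ is $db_i$. For a $2d$-simplex $\sigma$, let $\deg_x\sigma\in\{0,\pm1\}$ be its degree at $x\in\mathcal X$. Define
\[
\deg:\mathcal C_{2d}\to\mathcal D,\qquad\deg(\sigma\otimes\mu)(\Phi_p)=\sum_{x\in\mathcal X}a(x)\deg_x\sigma\int\Phi_p(x-y)\,d\mu(y).
\]
The sum is finite. The map is $\Gamma$-equivariant and kills boundaries, so $\deg b_{2d}$ is a cocycle.

Now fix $\Phi_p$ and a lattice $\Lambda_p$ of periods of $\Phi_p$. Let $\Gamma_0\subset\Gamma$ be an arithmetic subgroup that preserves both. Pushing measures forward to $V_p/\Lambda_p=M/\Lambda$ maps $\mathcal C_\bullet$ to chains on the torus $\mathbb T=V_\infty/\Lambda$. It sends $\mathfrak z$ to $\mathbb T[l]-l^{2d}(0)$. It turns $\deg(\cdot)(\Phi_p)$ into the intersection number with $D=\sum_{x\in V/\Lambda}a(x)\Phi_p(x)(x)$, which has degree zero since $\int\Phi_1^p=0$.

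Let $Z$ be a $(2d-1)$-cycle of $\Gamma_0\backslash X$. The chain $\mathcal B=\sum_i\pm\,b_i\cap Z$ in $\Gamma_0\backslash(\mathbb T\times X)$ has boundary $\mathfrak z\times Z$. Only its term $i=2d$ meets $D\times X$, so $\mathcal B\cdot(D\times X)=\pm\deg b_{2d}(\Phi_p)(Z)$. Consider the closed form
\[
\sum_{x\in V}a(x)\Phi_p(x)\Th(x-y),\qquad y\in\mathbb T,
\]
on $\Gamma_0\backslash(\mathbb T\times X)\times\R_{>0}$. For large $t$ its integral over $\mathcal B\times\{t\}$ is this intersection number. As $t\to0$ the integral tends to zero, by Poisson summation. By Stokes' theorem the intersection number is, up to sign, the integral over $\mathfrak z\times Z\times\R_{>0}$. Summing over $\mathfrak z$ is smoothing at $l$, so this integral is $\int_ZE_\Phi$. The signs depend only on $d$, and we take $\Eis=\pm[\deg b_{2d}]$.
\end{proof}

\subsection{Pairings}

An element of $\Pi'$ and an element of $\mathcal D$ define a functional on $C_c(V_p,\Pi)$: apply the first and integrate against the second. We restrict $\phi$ to $H(F)_+$, using $\Delta_F\subset\Delta_K$. Cap product with $\phi\cup\Eis$ then gives
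\[
\Upsilon:\sH_n(C_c(V_p,\Pi))\longrightarrow L.
\]
Put $W_\fp=C_c(V_\fp,\Pi_\fp)$ and let $W=\bigotimes_\fp W_\fp$ be the algebraic tensor product. Let $R$ be a finite $L$-algebra and $\chi:\cG\to R^\times$ a continuous character. Write $W(\chi)$ for $W\otimes R$ with the action twisted by $\chi\circ\det$. The map $w\otimes\one_{hU_H^p}\mapsto\chi(\det h)\,w\otimes\one_{hU_H^p}$ is $H(F)_+$-equivariant from $W(\chi)\otimes\cS^p$ to the untwisted module. Composing it with $\Upsilon$, we obtain an $R$-linear map
\[
\Upsilon_\chi:\sH_n(W(\chi))\longrightarrow R,
\]
compatible with change of $R$.

\section{$p$-adic Asai $L$-functions}

We now express the $p$-adic Asai $L$-function through $\eta$. The constructions of \cite{LW,Na} interpolate the same twists, up to normalization and finitely many factors away from $p$. We will not use them.

\subsection{Defining the measure}

On $\cU_\fp$ consider the function
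\[
J_\chi=\theta_2(A)\,\nu(B)^{-1}\chi(A/\Nm B).
\]
It is homogeneous of degree $\theta_2/\theta_1$ in $z$, and it is invariant under the twisted action of $H_\fp$. Taking the product over $\fp$ and extending by zero gives an $H_p$-equivariant morphism
\[
\delta_\chi:\cS(\cU)\longrightarrow W(\chi),\qquad f\longmapsto fJ_\chi .
\]
More generally, a continuous function $g:\cG\to L$ gives the $H(F)_+$-equivariant map
\[
\delta_g:\cS(\cU)\otimes\cS^p\to C_c(V_p,\Pi)\otimes\cS^p,\qquad f\otimes\one_{hU_H^p}\mapsto fJ_1\,g\Big(\frac{A}{\Nm B}\det h\Big)\otimes\one_{hU_H^p}.
\]
We define $\int g\,d\mu_\pi=\Upsilon(\delta_{g*}\eta)$. Once a cycle and cocycles are chosen, this is a finite sum of bounded functionals of $g$. Hence $\mu_\pi$ is a measure, and for characters
\begin{equation}\label{eq:mu}
\int_\cG\chi\,d\mu_\pi=\Upsilon_\chi(\delta_{\chi*}\eta).
\end{equation}
Let $\ell:\cG\to\Z_p$ be the logarithm of the cyclotomic character, normalized so that its restriction to $F_\fp^\times$ is $\ell_\fp=\log_p\circ\Nm_{F_\fp/\Q_p}$, with $\log_pp=0$. We put
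\[
L_p(\chi)=\cP(\chi)^{-1}\int_\cG\chi\,d\mu_\pi,\qquad L_p(s,\As\pi)=L_p(\exp(s\ell)).
\]
This quotient of Iwasawa functions is analytic near $s=0$, because $\cP(1)\neq0$.

\subsection{Interpolation}

For $\chi$ of finite order let $\rho=\chi\theta_2^\circ|_{F_\fp^\times}$, and define by analytic continuation
\begin{equation}\label{eq:euler}
\cE_\fp(\chi,s)=\sum_{m\in\Z}\int_{\varpi_\fp^m\fo_\fp^\times}\rho(b)|b|^s\psi(-b)\,db .
\end{equation}
If $\rho$ is ramified, this is a non-zero Gauss sum times a monomial in $q_\fp^{-s}$. If $\rho$ is unramified, put $y=\rho(\varpi_\fp)q_\fp^{-s}$ and $D_\fp=q_\fp^r$. Then
\begin{equation}\label{eq:euler2}
\cE_\fp(\chi,s)=\Big(\frac{q_\fp}{y}\Big)^{r}\,\frac{1-y^{-1}}{1-y/q_\fp}.
\end{equation}
There is no pole at $s=0$, since $\rho(\varpi_\fp)$ has non-positive $p$-adic valuation.

\begin{theorem}\label{thm:interp}
There is a constant $\Omega_\pi\in\C^\times$ with the following property. Let $\chi$ be a finite order character of $\cG$ with $\cP(\chi)\neq0$. Then $L^{(p)}(s,\As\pi\otimes\chi)$ is holomorphic at $s=0$. For $w=\bigotimes w_\fp$ with $w_\fp\in\pi_\fp\otimes\cS(V_\fp)$ we have
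\begin{equation}\label{eq:period}
\Upsilon_\chi\langle w\otimes P_0\rangle=\frac{\cP(\chi)}{\Omega_\pi}\Big[L^{(p)}(s,\As\pi\otimes\chi)\prod_{\fp\mid p}Z_\fp(w_\fp,\chi,s)\Big]_{s=0}.
\end{equation}
In particular
\[
L_p(\chi)=\prod_{\fp\mid p}\cE_\fp(\chi,0)\cdot\frac{L^{(p)}(0,\As\pi\otimes\chi)}{\Omega_\pi}.
\]
\end{theorem}
\begin{proof}
By linearity we may take $w=\varphi_p\otimes\Phi_p$ in \eqref{eq:period}. The integral
\[
\mathcal I(s)=\int_{H(F)_+\backslash\widetilde X\times H(\A_F^\infty)}\chi(\det)\,|\det|^s\;\alpha_\varphi(P_0)\wedge\Theta_\Phi
\]
is entire. The form $\alpha_\varphi$ differs from a compactly supported one by the differential of a rapidly decreasing form. So Proposition \ref{prop:eis} shows that the left side of \eqref{eq:period} is $\mathcal I(0)$, up to a non-zero constant depending only on measures and orientations.

For large $\mathrm{Re}(s)$ we unfold as in \cite{Fl1}. The group $H(F)_+$ is transitive on $V\setminus\{0\}$, and the stabilizer of $\ee$ is $N(F)\rtimes\{\mathrm{diag}(\xi,1):\xi\gg0\}$. Integration over $N(F)\backslash N(\A_F)$ retains the Fourier coefficients of $\alpha_\varphi(P_0)$ indexed by $\xi\in F^\times$. Modulo totally positive elements $2^d$ terms remain. They are equal by the product formula, because $\chi_\infty=1$ and the archimedean coefficient \eqref{eq:bessel} is invariant under $\mathrm{diag}(-1,1)$. Up to a fixed non-zero constant we obtain
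\[
\mathcal I(s)=\prod_{v\mid\infty}\mathcal I_v(s)\prod_{v\nmid\infty}Z_v(\varphi_v\otimes\Phi_v,\chi,s).
\]
By Lemma \ref{lem:arch}, $\mathcal I_v$ is holomorphic and non-zero at $0$, and it does not depend on $w$ or $\chi$. This proves \eqref{eq:period}. Choosing the $w_\fp$ so that no $Z_\fp$ vanishes at $0$ gives the holomorphy.

Finally, take a pure tensor $f\in\cS(\cU)$ of integral one. Then $\delta_{\chi*}\eta=\langle fJ_\chi\rangle$ and $fJ_\chi=fJ_\chi^\circ\otimes P_0$, where $J_\chi^\circ$ is defined with $\theta_2^\circ$ in place of $\theta_2$. The last formula follows from Lemma \ref{lem:open}.
\end{proof}

\begin{remark}
Only finitely many $\chi$ are excluded, so the interpolation formula determines $L_p$. By Lemma \ref{lem:count}, the factor $\prod_\fp\cE_\fp(1,s)L(s,\As\pi_\fp)^{-1}$ that multiplies $L(s,\As\pi)$ has a zero of order exactly $e$ at $s=0$.
\end{remark}

\section{Exceptional zeros}

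\subsection{The order of vanishing}

Let $R=L[s]/(s^{e+1})$ and $\chi=\exp(s\ell)$. Then \eqref{eq:mu} is the Taylor expansion of the Mellin transform of $\mu_\pi$ up to degree $e$. We differentiate the character one prime at a time, by the method of \cite[\S3]{DS}.

Let $W_\fp^\circ$ be the space of continuous functions $\Psi(z,x)$, defined for $A\neq0$ and $x\in V_\fp$, which are homogeneous of degree $\theta_2/\theta_1$ in $z$ and have compact support in $\fH_\fp\times V_\fp$. Put $W^\circ=\bigotimes W_\fp^\circ$. Extension by zero maps $W^\circ$ to $W$, and $\delta_\chi$ factors through $W^\circ(\chi)$. We let $t\in\sT$ act on $W^\circ(\chi)$ by
\[
(t\Psi)(z,x)=\chi(\Nm t)\,\Psi(t\cdot(z,x)).
\]
This commutes with $H_p$. \emph{Since $\nu$ is trivial on $\sT$, the morphism $\delta_\chi$ is $\sT$-equivariant.} Choose a continuous section $[z]\mapsto z$ over $\fH_\fp$. The coordinates $([z],B)$ identify $W_\fp^\circ$ with $C_c(\fH_\fp\times K_\fp)$, and $t_\fP$ acts only on the component $B_\fP$.

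\begin{lemma}
The modules $W^\circ$ and $W^\circ(\chi)$ are regular, and $s^e:\overline{W^\circ}\to\overline{W^\circ(\chi)}$ is injective.
\end{lemma}
\begin{proof}
The module $W^\circ(\chi)$ is a successive extension of copies of $W^\circ$, so it is enough to treat each $W_\fp^\circ$. A compactly supported continuous function fixed by $t_\fP$ is zero. This settles the case in which at most one prime above $\fp$ is exceptional.

Suppose that there are two, and that $(t_2-1)a=(t_1-1)b$ with $a,b$ integral. Modulo $p^j$ these functions are locally constant. The operator $t_2-1$ is injective on locally constant compactly supported functions from $F_\fp$ to any abelian group. Apply this to the group of functions of $([z],B_1)$ modulo $(p^j,t_1-1)$. We get $a\equiv(t_1-1)g_j$ modulo $p^j$ for a unique $g_j$. As $g_j=\sum_{m\geq1}t_1^{-m}a$ where $B_1\neq0$, the supports of the $g_j$ lie in a fixed compact set. Their limit $g\in W_\fp^\circ$ satisfies $a=(t_1-1)g$.
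\end{proof}

For $\fP\in\Sigma$ write $\cO=\cO_\fP$ and $\varpi=\varpi_\fp$. To a continuous homomorphism $\lambda:F_\fp^\times\to L$ we attach the function of $B_\fP$
\begin{equation}\label{eq:u}
u_{\fP,\lambda}=-\lambda(\Nm B_\fP)\one_{\cO\setminus\varpi\cO}-\lambda(\Nm t_\fP)\one_\cO\in C_c(K_\fP).
\end{equation}

\begin{proposition}\label{prop:deriv}
On $\cS(\cU/K_\Sigma^\times)$ we have $\overline{\delta_\chi}=s^e\,\mathsf d$, where $\mathsf d$ is the $H_p$-equivariant map
\[
\mathsf d:\cS(\cU/K_\Sigma^\times)\longrightarrow\overline{W^\circ},\qquad f\longmapsto fJ_1\prod_{\fP\in\Sigma}u_{\fP,\ell_\fp}.
\]
\end{proposition}
\begin{proof}
The function $f$ is the image of $f\prod_{\fP\in\Sigma}\one_{\cO\setminus\varpi\cO}(B_\fP)\in\cS(\cU)$. Because $\nu$ is trivial on $K_\Sigma^\times$, the product $fJ_1$ does not depend on the $B_\fP$ with $\fP\in\Sigma$. Hence $\delta_\chi$ of this lift depends on $B_\fP$ only through the factor $\chi(\Nm B_\fP)^{-1}\one_{\cO\setminus\varpi\cO}$. In $\overline{W^\circ(\chi)}$ we may subtract from this factor
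\[
(t_\fP-1)\one_{\varpi\cO}=\chi(\Nm t_\fP)\one_\cO-\one_{\varpi\cO}.
\]
What remains is
\[
\big(\chi(\Nm B_\fP)^{-1}-1\big)\one_{\cO\setminus\varpi\cO}-\big(\chi(\Nm t_\fP)-1\big)\one_\cO\equiv s\,u_{\fP,\ell_\fp}\pmod{s^2}.
\]
Multiplying these $e$ factors gives the formula. The map $\mathsf d$ is equivariant because $\overline{\delta_\chi}$ is, and because multiplication by $s^e$ is equivariant and injective.
\end{proof}

\begin{theorem}\label{thm:order}
Under Hypothesis \ref{hyp} we have $\ord_{s=0}L_p(s,\As\pi)\geq e$, and
\begin{equation}\label{eq:lead}
\frac{L_p^{(e)}(0,\As\pi)}{e!}=\cP(1)^{-1}\,\Upsilon\big(\partial\,\mathsf d_*\eta^\Sigma\big).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:etaS}, the naturality of $\partial$ and Proposition \ref{prop:deriv},
\[
\delta_{\chi*}\eta=\partial\,\overline{\delta_\chi}{}_*\,\eta^\Sigma=s^e\,\partial\,\mathsf d_*\eta^\Sigma .
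\]
The map $\Upsilon_\chi$ is $R$-linear and reduces to $\Upsilon$ modulo $s$. So \eqref{eq:mu} gives $\int\chi\,d\mu_\pi=s^e\,\Upsilon(\partial\,\mathsf d_*\eta^\Sigma)$ in $R$. We conclude by dividing by the unit $\cP(\chi)$.
\end{proof}

\subsection{$\cL$-invariants}

For the rest of the section we make the following assumption.

\begin{hypothesis}\label{hyp2}
Each $\fP\in\Sigma$ lies over a non-split prime $\fp$, and on $K_\fP^\times$ the characters $\theta_1$ and $\theta_2$ are equal and trivial on $F_\fp^\times$. We write $S$ for the set of these primes $\fp$.
\end{hypothesis}

Fix $\fp\in S$. As an $H_\fp$-module, $\Pi_\fp$ is the space of continuous functions on $\PP^1(K_\fp)$ modulo constants. We write $\St$ for its locally constant version. Given a continuous homomorphism $\lambda:F_\fp^\times\to L$, consider the pairs $(f,a)$, with $a\in L$ and $f$ continuous on $K_\fp^2\setminus\{0\}$, such that
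\[
f(tz)=f(z)+a\,\lambda(\Nm t).
\]
Let $\mathsf E_\lambda$ be their quotient by the constant functions, with the action of $G_\fp$ twisted by $\theta_1\circ\det$. This is the extension of $\theta_1\circ\det$ by $\Pi_\fp$ introduced by Breuil and used in \cite{Sp1,Ge}. Its class is linear in $\lambda$. Let $\Pi^\fp$ be $\Pi$ with the factor $\Pi_\fp$ replaced by $\theta_1\circ\det$. We get a connecting map
\[
b_\lambda:H_c^d(\Pi)_\pi\longrightarrow H_c^{d+1}(\Pi^\fp)_\pi .
\]
For smooth representations of $\PGL_2(K_\fp)$ one has $\Hom(1,\St)=0$, and $\Ext^1(1,\St)$ is the line spanned by the extension attached to $\lambda=\ord_\fp$. So Lemma \ref{lem:control} and \eqref{eq:ss} show that $b_{\ord_\fp}$ is an isomorphism. In the limit over $U^p$ both sides are the irreducible representation $\pi^{p\infty}$. By Schur's lemma there is a unique scalar $\cL_\fp(\pi)$ such that
\[
b_{\ell_\fp}=\cL_\fp(\pi)\,b_{\ord_\fp}.
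\]
In parallel weight two this is the cyclotomic automorphic $\cL$-invariant of \cite[\S2]{Ge}, divided by the residue degree of $K_\fp/F_\fp$.

\subsection{The exceptional zero formula}

Under Hypothesis \ref{hyp2}, $t_\fP$ acts as the central element $\varpi_\fp\in H_\fp$. So $\sT$ acts on every $H_p$-module. The module $W$ is regular, and $W^\circ\to W$ is $\sT$-equivariant.

If $m\in\overline W$ is smooth, then $o_m$ factors through $\cS(\cU/\sT)$, and we put
\[
\overline\Upsilon(m)=\Upsilon(\partial\,o_{m*}\eta^\Sigma).
\]
As $\sT$ is central, uniqueness shows that $\eta^\Sigma$ is invariant under all right translations. Hence $\overline\Upsilon$ is an $H_p$-invariant functional on the smooth vectors of $\overline W$. If $m$ is the image of a smooth vector $w\in W$, then $\overline\Upsilon(m)=\Upsilon\langle w\rangle$. Moreover
\begin{equation}\label{eq:lead2}
\Upsilon(\partial\,\mathsf d_*\eta^\Sigma)=\overline\Upsilon(\mathsf df)
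\end{equation}
for every $f\in\cS(\cU/K_\Sigma^\times)$ of integral one over $\cU/\sT$.

We rewrite the local factors of $\mathsf d$. Fix $\fp\in S$, write $t=t_\fP$, and let $M$ be $\Pi_\fp$ or $\mathsf E_\lambda$. Suppose that $g:V_\fp\setminus\{0\}\to M$ is continuous and that $g(\varpi_\fp x)-g(x)$ does not depend on $x$. If $\Phi\in\cS(V_\fp)$ and $\Phi(0)=1$, then $(t-1)(\Phi g)$ is constant near $0$. It therefore has a class
\[
[g]\in C_c(V_\fp,M)/(t-1).
\]
This class does not depend on $\Phi$. It is $H_\fp$-equivariant in $g$, and it vanishes when $g$ does not depend on $x$. By \eqref{eq:u} we have $u_{\fP,\lambda}=-(t-1)(\lambda(\Nm B)\one_{\varpi\cO})$. Since $\cU_\fp/K_\fp^\times=\fH_\fp$ and $J_1=1$ at $\fp$, the factor of $\mathsf d$ at $\fp$ is $\mathsf d_{\ell_\fp}$, where
\[
\mathsf d_\lambda:\cS(\fH_\fp)\longrightarrow W_\fp/(t-1),\qquad\mathsf d_\lambda f=f\,u_{\fP,\lambda}=\big[f\,\lambda(A/\Nm B)\big].
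\]

\begin{proposition}\label{prop:Xi}
The composition of $\mathsf d_\lambda$ with $W_\fp/(t-1)\to C_c(V_\fp,\mathsf E_\lambda)/(t-1)$ extends to an $H_\fp$-equivariant map on $\St$.
\end{proposition}
\begin{proof}
Choose $(f_0,1)\in\mathsf E_\lambda$. For a locally constant function $f$ on $\PP^1(K_\fp)$ and $x\neq0$ put
\[
g_f(z,x)=\big(f([x])-f([z])\big)\,\lambda(\Nm B)+f([z])\,f_0(z).
\]
The function $B$ vanishes only where $[z]=[x]$, and the first factor is zero near that locus. So $g_f$ is continuous, and $x\mapsto(g_f(\cdot,x),f([x]))$ is a continuous map to $\mathsf E_\lambda$. Functions constant in $z$ are zero in $\mathsf E_\lambda$. Hence replacing $x$ by $\varpi_\fp x$ adds $-2\lambda(\varpi_\fp)f$, which does not depend on $x$, and $[g_f]$ is defined.

For $h\in H_\fp$ we find, modulo functions constant in $z$,
\[
hg_f-g_{hf}=(hf)([z])\,\big(f_0(zh)-f_0(z)-2\lambda(\det h)\big).
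\]
This does not depend on $x$, so $f\mapsto[g_f]$ is equivariant. For $f=1$ we have $g_f=f_0$, whose class vanishes. The map therefore descends to $\St$. Finally, if $f\in\cS(\fH_\fp)$ then $f([x])=0$, and
\[
g_f-f\,\lambda(A/\Nm B)=f\,(f_0-\lambda(A))
\]
does not depend on $x$.
\end{proof}

\begin{theorem}\label{thm:lead}
Under Hypotheses \ref{hyp} and \ref{hyp2},
\[
\frac{L_p^{(e)}(0,\As\pi)}{e!}=\prod_{\fp\in S}\frac{D_\fp\,\cL_\fp(\pi)}{1-q_\fp^{-1}}\cdot\prod_{\fp\mid p,\ \fp\notin S}\cE_\fp(1,0)\cdot\frac{L^{(p)}(0,\As\pi)}{\Omega_\pi}.
\]
\end{theorem}
\begin{proof}
Choose $f_\fp\in\cS(\fH_\fp)$ for $\fp\in S$ and $f_\fp\in\cS(\cU_\fp)$ for $\fp\notin S$. We normalize each to have integral one over the corresponding factor of $\cU/\sT$. For homomorphisms $\lambda_\fp$, $\fp\in S$, put
\[
Q((\lambda_\fp)_\fp)=\overline\Upsilon\Big(\bigotimes_{\fp\in S}\mathsf d_{\lambda_\fp}f_\fp\otimes\bigotimes_{\fp\notin S}f_\fp J_1\Big).
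\]
This form is multilinear. By \eqref{eq:lead} and \eqref{eq:lead2} we have to compute $\cP(1)^{-1}Q((\ell_\fp)_\fp)$.

We claim that $Q$ vanishes as soon as $\lambda_\fp=\ell_\fp-\cL_\fp(\pi)\ord_\fp$ for one $\fp\in S$. Indeed, $b_{\lambda_\fp}\phi=0$, so $\phi$ extends to a class with $\mathsf E_{\lambda_\fp}$ in place of $\Pi_\fp$. The construction of $\Upsilon$ and $\overline\Upsilon$ applies to this class, since $t-1$ is injective on $C_c(V_\fp,\mathsf E_{\lambda_\fp})$. By Proposition \ref{prop:Xi} the value of $Q$, as a function of $f_\fp$, extends to an $H_\fp$-invariant functional on $\St$. Such a functional vanishes on $\cS(\fH_\fp)$ by Lemma \ref{lem:dist}. This proves the claim, and hence
\[
Q((\ell_\fp)_\fp)=\prod_{\fp\in S}\cL_\fp(\pi)\cdot Q((\ord_\fp)_\fp).
\]

The class $\mathsf d_{\ord_\fp}f_\fp$ is represented by the locally constant function $w_\fp=f_\fp u_{\fP,\ord_\fp}$. So $Q((\ord_\fp)_\fp)$ is given by \eqref{eq:period}. By \eqref{eq:u}, the function $(t-1)w_\fp$ lies in $\cS(\cU_\fp)$ and has integral $-\ord_\fp(\Nm t)=-2$. The central element $t$ multiplies $Z_\fp(\cdot,1,s)$ by $q_\fp^{2s}$. Lemma \ref{lem:open} and \eqref{eq:euler2}, with $\rho=1$, now give
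\[
Z_\fp(w_\fp,1,0)=\lim_{s\to0}\frac{-2\,\cE_\fp(1,s)}{q_\fp^{2s}-1}=\frac{D_\fp}{1-q_\fp^{-1}}.
\]
At $\fp\notin S$ the local integral is $\cE_\fp(1,0)$, again by Lemma \ref{lem:open}. Substituting these values in \eqref{eq:period} finishes the proof.
\end{proof}

\begin{remark}
Shahidi's theorem \cite{Sh} and the functional equation give $L(0,\As\pi)\neq0$. With Lemma \ref{lem:count}, this shows that all factors in Theorem \ref{thm:lead} other than the $\cL$-invariants are non-zero. So the order of vanishing there is exactly $e$ if and only if every $\cL_\fp(\pi)$ is non-zero.
\end{remark}

\begin{remark}\label{rem:tate}
Let $\pi$ come from an elliptic curve with Tate period $q\in K_\fp^\times$. The local Asai representation contains an extension of $\Q_p$ by $\Q_p(1)$ with Kummer class $\Nm q$. The uniformization conjecture of \cite{GMS} predicts that $\cL_\fp(\pi)=\ell_\fp(\Nm q)/\ord_\fp(\Nm q)$; see \cite{Ge} for results on base changes. Granting it, Theorem \ref{thm:lead} is Greenberg's formula. We have not used this conjecture.
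\end{remark}

\section{Appendix: Local integrals}

\subsection{Primes above $p$}

\begin{lemma}\label{lem:open}
For $f\in\cS(\cU_\fp)$ and $\chi$ of finite order,
\[
Z_\fp(fJ_\chi^\circ,\chi,s)=\cE_\fp(\chi,s)\int_{\cU_\fp}f\,|A/\Nm B|^{-s}.
\]
\end{lemma}
\begin{proof}
The Whittaker functional of $\pi_\fp$ is the stable integral $\varphi\mapsto\iint\varphi(1,a+\tau b)\psi(-b)\,da\,db$. At the point $y_{a,b}=((1,a+\tau b),\ee)$ we have $A=b$ and $B=1$, so $J_\chi^\circ=\rho(b)$. By the invariance of $J_\chi^\circ$,
\[
Z_\fp(fJ_\chi^\circ,\chi,s)=\int_{N(F_\fp)\backslash H_\fp}\iint f(y_{a,b}h)\,\rho(b)\psi(-b)\,da\,db\;|\det h|^s\,dh .
\]
At $y_{a,b}h$ one has $A/\Nm B=b/\det h$. By linearity we may assume that $|A/\Nm B|$ is constant on the support of $f$. Fixing $|\det h|$ then fixes $|b|$, and on each such piece the multiple integral converges absolutely. The variable $a$ parametrizes the $N(F_\fp)$-orbit of $y_{0,b}$, so the integrals over $a$ and $h$ combine into one over $\cU_\fp$. What is left is the series \eqref{eq:euler}.
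\end{proof}

\begin{lemma}\label{lem:count}
The order at $s=0$ of $\cE_\fp(1,s)L(s,\As\pi_\fp)^{-1}$ is the number of exceptional primes above $\fp$.
\end{lemma}
\begin{proof}
Let $\rho=\theta_2^\circ|_{F_\fp^\times}$. By \eqref{eq:euler2}, $\cE_\fp(1,s)$ has a simple zero at $0$ if $\rho=1$, and no zero otherwise. Put $\xi_1=\theta_1^\circ|\cdot|_K^{-1/2}$ and $\xi_2=\theta_2^\circ|\cdot|_K^{1/2}$. At a principal series component the exponents of $\xi_1,\xi_2$ lie in $(-\frac12,\frac12)$, because $\pi$ is unitary and generic.

If no component above $\fp$ is special, this bound gives $\rho\neq1$, and
\[
L(s,\As\pi_\fp)=L(s,\xi_1|_{F_\fp^\times})\,L(s,\xi_2|_{F_\fp^\times})\prod_{\fP\mid\fp}L(s,\nu|_{K_\fP^\times}).
\]
The first two factors are regular at $0$, since $\xi_i(\varpi_\fp)$ is not a $p$-adic unit. The others have a simple pole exactly at the exceptional primes.

If all components are special, then $\rho$ is unitary, $\nu=\rho\circ\Nm$, and $L(s,\As\pi_\fp)=L(s+1,\rho)L(s,\rho\varepsilon)$, where $\varepsilon$ is the character of $K_\fp/F_\fp$. We get one zero if $\rho=1$ and one if $\rho=\varepsilon$. This is the asserted number in both the split and the non-split case.

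If $\fp$ splits and only one component is special, the bound shows that $\rho$ and both components of $\nu$ are non-unitary. It also shows that $L(s,\As\pi_\fp)$ is regular at $0$. Both numbers are then zero.
\end{proof}

The next lemma is part of the known fact that $\St$ is not distinguished \cite{Pr}.

\begin{lemma}\label{lem:dist}
If $\fp$ is non-split, every $H_\fp$-invariant functional on $\St$ vanishes on $\cS(\fH_\fp)$.
\end{lemma}
\begin{proof}
Such a functional is an invariant distribution $m$ on $K_\fp\cup\{\infty\}$ of total mass zero. Inversion exchanges $\fP$ and the complement of $\cO$, so $m(\cO)+m(\fP)=0$. Remove from $\cO$ the $q_\fp$ balls $a+\varpi\cO$ with $a\in\fo_\fp/\fp$. Remove from $\fP$ the $q_\fp$ balls $a+\varpi\fP$ with $a\in\fp/\fp^2$. We are left with non-empty compact open subsets $Y,Y'$ of $\fH_\fp$, and invariance gives
\[
m(Y)+m(Y')=(1-q_\fp)\big(m(\cO)+m(\fP)\big)=0.
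\]
On the single orbit $\fH_\fp$ the distribution $m$ is a multiple of a positive invariant measure. That multiple must be zero.
\end{proof}

\subsection{Archimedean places}\label{sec:arch}

Let $v\mid\infty$ and $k=k_v$. On $\GL_2(\C)/\C^\times\mathrm U(2)$ consider the equivariant $1$-form with values in $\Hom(\VV_v,\pi_v)$ given by
\[
P\longmapsto P(z)\;d\log\big(\|zg\|^2/|\det g|\big).
\]
It is non-zero, since its values are not all polynomials in $z$. The lowest $\mathrm{SU}(2)$-type of $\pi_v$ has dimension $2k+3$, so such forms make up a line. Hence this form generates the first relative Lie algebra cohomology, and $\alpha_\varphi$ is the automorphic form attached to the product of these forms over $v\mid\infty$.

The Whittaker functional of $\pi_v$ takes the Fourier transform of the tempered function $f(1,a+\tau b)$ at the frequency $(0,1)$. For $P=A^k$ and $g=\left(\begin{smallmatrix}y&u\\0&1\end{smallmatrix}\right)$, with $u\in\R$ and $y>0$, we must transform
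\[
b^k\,d\log\big(y^2+(u+a)^2+|\tau|^2b^2\big).
\]
The $du$-component is a derivative in $a$ and contributes nothing. The Fourier transform of $2y/(y^2+r^2)$ on the plane, where $r$ is the radius, is $4\pi yK_0(2\pi y|\xi|)$. The factor $b^k$ differentiates it $k$ times. So the Whittaker coefficient is a non-zero multiple of
\begin{equation}\label{eq:bessel}
\alpha_1=y^{k+1}K_0^{(k)}(2\pi y/|\tau|)\,dy .
\end{equation}

\begin{lemma}\label{lem:arch}
The integral $\mathcal I_v(s)$ of $|\det|^s\,\alpha_1\wedge\ee^*\!\Th_v$ over $\GL_2(\R)_+/\mathrm{SO}(2)$, per unit length in the variable $u$, is holomorphic for $\mathrm{Re}(s)>-1$, and $\mathcal I_v(0)\neq0$.
\end{lemma}
\begin{proof}
Write $h=tg$ with $t>0$ and $g$ as above, so that $\ee h=t\ee$ and $\det h=t^2y$. The angle of $\ee h$ is constant, and the connection form in this frame is $\pm du/2y$. Thus $\ee^*\!\Th_v=\pm d(\varrho(t)\,du/4\pi y)$. Up to a non-zero constant,
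\[
\mathcal I_v(s)=\int_0^\infty\varrho'(t)t^{2s}\,dt\cdot\int_0^\infty y^{k+s}K_0^{(k)}(2\pi y/|\tau|)\,dy .
\]
The first factor is entire and equals $1$ at $s=0$. The second converges for $\mathrm{Re}(s)>-1$. At $s=0$, integrating by parts $k$ times turns it into a non-zero multiple of $\int_0^\infty K_0(y)\,dy=\pi/2$.
\end{proof}

\end{document}
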